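\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spl}{\mathcal{S}}
\newcommand{\hspl}{\mathcal{H}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\LBc}{\mathrm{LB}^{\bullet}}
\newcommand{\LBo}{\mathrm{LB}^{\circ}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Splines on generic vertex stars]{The dimension of splines on generic vertex stars in degree at least $2r+1$}
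\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formula of Alfeld, Neamtu, and Schumaker counts the homogeneous $C^r$ splines of degree at least $3r+2$ on a closed tetrahedral vertex star. DiPasquale and Villamizar showed that it remains a lower bound down to degree about $3r/2$, and asked whether their bound is attained for generic vertex positions. We prove that the formula is exact on every generic closed vertex star in degree at least $2r+1$. For each $r\ge2$ this range cannot be enlarged. We deduce that Schumaker's lower bound is exact on every generic planar triangulation in degree at least $2r+1$, which is the generic case of the Schenck--Stiller conjecture. In degree at most $2r$ we give counterexamples to two formulas proposed by DiPasquale and Villamizar. The proof uses apolarity and a degeneration of the vertices that is read off from a packing of homothetic triangles.
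\end{abstract}

\maketitle

\section{Introduction}

Given a simplicial complex $\Delta\subset\R^n$, let $\spl^r_d(\Delta)$ be the vector space of $C^r$ functions on $\Delta$ that agree with a polynomial of degree at most $d$ on each simplex. These functions, called splines, are basic tools in approximation theory and the finite element method. The dimension of $\spl^r_d(\Delta)$ is difficult to find when $d$ is small compared with $r$, even if the vertices are placed generically.

For a triangulated disk in the plane, Schumaker~\cite{Schumaker} gave a lower bound that is valid in every degree. It is exact for $d\ge3r+2$ by work of Hong~\cite{Hong} and of Ibrahim and Schumaker~\cite{IS}. Alfeld and Schumaker~\cite{AS90} reached $d=3r+1$ for generic triangulations, and Wu and Deng~\cite{WD1,WD2} recently removed the genericity hypothesis in that degree. For $r=1$, Billera~\cite{Billera}, using results of Whiteley~\cite{WhiteleyM}, proved that the bound is generically exact for all $d\ge2$. Schenck and Stiller~\cite{SSt} conjectured that it is exact for $d\ge2r+1$. This fails for special vertex positions~\cite{YS,SSY}, and Zheng, Deng, and Wu~\cite{ZDW} show that for every $r\ge1$ the dimension can jump at $d=2r+1$. The conjecture has remained open for generic triangulations; see \cite{YS} and \cite[Section~7]{DV}. For $r\ge2$ we know of no earlier result that covers all generic triangulations in the degrees $2r+1\le d\le 3r$.

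Our main subject is the three-dimensional version of this problem. A \emph{vertex star} is a tetrahedral complex whose tetrahedra share a vertex $\gamma$, placed at the origin. It is \emph{closed} if the link of $\gamma$ is a sphere and \emph{open} if the link is a disk. On a vertex star, $\spl^r_d(\Delta)$ is the direct sum of the spaces $\hspl^r_i(\Delta)$ of homogeneous splines of degree $i\le d$. Let $f_2^\circ$ be the number of interior two-faces, and let $n_\tau$ be the number of two-faces containing the interior edge $\tau$. For closed stars put
\begin{equation}\label{eq:LB}
\LBc(\Delta,d,r)=2\binom{d+2}{2}+f_2^\circ\binom{d+1-r}{2}-\sum_{\tau}\sum_{s=1}^{d-r}\min\{n_\tau s,\ r+s+1\},
\end{equation}
where $\tau$ runs over the interior edges. For open stars define $\LBo(\Delta,d,r)$ by the same expression with the first coefficient $2$ replaced by $1$. These are the functions of \cite[Section~4]{DV}, written differently. If $\widehat\Delta$ is the cone over a planar triangulation $\Delta$, then $\spl^r_d(\Delta)\cong\hspl^r_d(\widehat\Delta)$, and $\LBo(\widehat\Delta,d,r)$ is Schumaker's bound for generic vertex positions.

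Alfeld, Neamtu, and Schumaker~\cite{ANS} proved that a generic closed star has $\dim\hspl^r_d(\Delta)=\LBc(\Delta,d,r)$ for $d\ge3r+2$. The main theorem of DiPasquale and Villamizar~\cite[Theorem~1.2]{DV} says that every closed star satisfies
\begin{equation}\label{eq:DV}
\dim\hspl^r_d(\Delta)\ge\max\left\{\binom{d+2}{2},\LBc(\Delta,d,r)\right\}\qquad\text{for }d>D_\gamma .
\end{equation}
Here $D_\gamma$ is $2r$, $\lfloor(5r+2)/3\rfloor$, or $\lfloor(3r+1)/2\rfloor$, according as there are four, five, or at least six interior edges. They ask whether \eqref{eq:DV} is an equality for generic stars \cite[Question~7.1]{DV}. Our main result turns their inequality into an equality in all degrees above $2r$.

\begin{theorem}[Dimension of splines on generic closed vertex stars]\label{thm:closed}
If $\Delta$ is a generic closed vertex star, $r\ge0$, and $d\ge2r+1$, then
\[
\dim\hspl^r_d(\Delta)=\LBc(\Delta,d,r).
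\]
\end{theorem}

\begin{remark}
Here \emph{generic} means that the vertex coordinates avoid a proper algebraic set, which depends on $r$, $d$, and the combinatorial type. In \cite{DV} a star is called generic if the dimension is constant under small perturbations. Since the complement of a proper algebraic set is dense, our theorems hold with that definition too.
\end{remark}

The planar conjecture follows from Theorem~\ref{thm:closed}.

\begin{theorem}[The $2r+1$ conjecture for generic triangulations]\label{thm:planar}
Let $d\ge2r+1$. If $\Delta$ is a generic open vertex star, then $\dim\hspl^r_d(\Delta)=\LBo(\Delta,d,r)$. If $\Delta$ is a generic triangulation of a disk in the plane, then $\dim\spl^r_d(\Delta)$ equals Schumaker's lower bound.
\end{theorem}

We next consider degrees $d\le2r$. There the range in Theorem~\ref{thm:closed} turns out to be optimal, and the question of DiPasquale and Villamizar has a negative answer. So does its planar analog \cite[Question~7.2]{DV}.

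\begin{theorem}[Failure in degree at most $2r$]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every $r\ge2$, the star over an octahedron has $\dim\hspl^r_{2r}(\Delta)>\LBc(\Delta,2r,r)$.
\item Suppose that $(r,d)=(2,4)$, or that $r\ge6$ and $d=2r-\lfloor r/6\rfloor$. Then there is a generic closed vertex star with $d>D_\gamma$ for which \eqref{eq:DV} is strict.
\item For the same pairs $(r,d)$, there is a generic triangulation $\Delta$ of a triangle, with all boundary vertices of degree at least five, such that $\dim\spl^r_d(\Delta)$ exceeds both $\binom{d+2}{2}$ and Schumaker's lower bound.
\end{enumerate}
\end{theorem}

By apolarity, Theorem~\ref{thm:closed} is a gluing statement. One is given a ternary form for each vertex of the link, such that adjacent forms agree to order $d-r$ at a point of the dual plane, and one must show that all these jets come from a single form. It is enough to prove this for one choice of vertices with coordinates in $\R(t)$. We take the coordinates to be powers of $t$, with exponents given by a slightly perturbed packing of homothetic triangles, one for each vertex. Each triangle defines a norm on forms, and we apply a maximum principle. At a corner of a triangle, the leading terms reduce the agreement condition to the fact that a sparse polynomial cannot have a nonzero root of high multiplicity. The number of terms is small enough exactly when $d\ge2r+1$.

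Several ingredients are due to others. The use of apolarity for splines goes back to Geramita and Schenck~\cite{GS}, following Emsalem and Iarrobino~\cite{EI}, and the dual description in Section~\ref{sec:duality} also appears in \cite[Section~2]{WD2}. The packings are due to Schramm~\cite{Schramm} and to Gon\c{c}alves, L\'ev\^eque, and Pinlou~\cite{GLP12,GLP19}. Counting monomials along parallel lines is familiar from work on fat points such as \cite{Dumnicki}. The base case of our induction is Schenck's formula for the Alfeld split~\cite{Schenck}.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:duality} reduces the problem to the gluing statement. Section~\ref{sec:layouts} constructs the exponents of the degeneration, and Section~\ref{sec:initial} studies leading terms. Theorems~\ref{thm:closed} and~\ref{thm:planar} are proved in Section~\ref{sec:proof}. The examples of Section~\ref{sec:examples} prove Theorem~\ref{thm:sharp}, and Section~\ref{sec:remarks} lists what remains open.

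\section{Background and Homological Methods}\label{sec:background}

Throughout the paper $m=d-r\ge1$, and $k,l,l'$ denote the elements of $\{1,2,3\}$ in some order. Let $\Delta$ be a vertex star with link $T$. We regard the vertices of $T$ as vectors in $\R^3$. The interior vertices and edges of $T$ correspond to the interior edges and two-faces of $\Delta$, and the numbers $n_\tau$ are the degrees $n_v$ of the interior vertices of $T$.

Let $\tS$ be the ring of polynomial functions on $\R^3$. For an edge $uv$ of $T$, let $\tJ(uv)\subset\tS$ be the ideal generated by $\det(u,v,\cdot)^{r+1}$, and put $\tJ(v)=\sum_u\tJ(uv)$, the sum over the neighbors of $v$. Orienting the edges gives the signed incidence map
\[
\partial\colon\bigoplus_{uv\text{ interior}}\tJ(uv)_d\longrightarrow\bigoplus_{v\text{ interior}}\tJ(v)_d .
\]
Its kernel consists of the jumps of splines across the two-faces, and
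\begin{equation}\label{eq:kernel}
\dim\hspl^r_d(\Delta)=\binom{d+2}{2}+\dim\ker\partial ;
\end{equation}
see \cite{Billera,SS} or \cite[Section~2]{DV}.

The following form of \eqref{eq:LB} is convenient for examples. Put
\[
\delta_n=\sum_{s=1}^m\max\{0,\ r+1-(n-1)s\},\qquad c_n=\delta_n-m(r-m).
\]
Then $\sum_{s=1}^m\min\{ns,r+s+1\}=3\binom{m+1}{2}-c_n$, and $\delta_3=\lfloor r^2/4\rfloor$ if $m\ge r/2$. By Euler's formula, for a closed star and for the cone over a triangulated triangle respectively,
\begin{equation}\label{eq:count}
\LBc=2\binom{d+2}{2}-6\binom{m+1}{2}+\sum_vc_{n_v},\qquad \LBo=\binom{d+2}{2}+\sum_{v\text{ interior}}c_{n_v}.
\end{equation}

\section{Duality: compatible families of forms}\label{sec:duality}

Let $K\supseteq\R$ be a field and $\tR=K[X_1,X_2,X_3]$. We identify a vector $v\in K^3$ with the linear form having the same coefficients. A \emph{configuration} of a graph assigns such a vector to each vertex, so that any three of the vectors are linearly independent. For independent linear forms $u,v$, and for a vertex $v$ of a configuration, put
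\[
\tI_{uv}=\bigl(\langle u,v\rangle^m\bigr)_d,\qquad \tI_v=\bigcap_{u\text{ adjacent to }v}\tI_{uv}.
\]

\begin{lemma}\label{lem:layers}
Let $v,\xi,\xi'$ be a basis of $\tR_1$. For a linear form $b$, let $b'\in K[\xi,\xi']$ be its image modulo $v$. Suppose that $b_1',\dots,b_n'$ are pairwise independent. Then a form $\psi=\sum_jv^j\psi_j$ of degree $d$, with $\psi_j\in K[\xi,\xi']$, lies in $\bigcap_i\tI_{vb_i}$ if and only if $(b_1'\cdots b_n')^{m-j}$ divides $\psi_j$ for all $j<m$. This intersection has codimension $\sum_{s=1}^m\min\{ns,r+s+1\}$ in $\tR_d$.
\end{lemma}

\begin{proof}
We have $\langle v,b_i\rangle=\langle v,b_i'\rangle$, the $b_i'$ are pairwise coprime, and $\psi_{m-s}$ is a binary form of degree $r+s$.
\end{proof}

\begin{definition}
A family $(\phi_v)$ of elements of $\tR_d$, indexed by the vertices, is \emph{compatible} if $\phi_u-\phi_v\in\tI_{uv}$ for every edge $uv$. It is \emph{trivial} if there is a $\phi\in\tR_d$ with $\phi_v-\phi\in\tI_v$ for all $v$. A configuration is \emph{rigid} if all compatible families are trivial.
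\end{definition}

Let $\tR$ act on $\tS\otimes K$ by differentiation, so that $\tR_d$ is dual to $\tS_d\otimes K$. Extending $u,v$ to a basis shows that the annihilator of $\tJ(uv)_d$ is $\tI_{uv}$. Hence the annihilator of $\tJ(v)_d$ is $\tI_v$, and Lemma~\ref{lem:layers} gives $\dim\tJ(v)_d$. It follows that the dual of $\coker\partial$ is the space of compatible families vanishing at the boundary vertices of $T$, taken modulo $\tI_v$ at each interior vertex $v$. If the vertices of $\Delta$ form a configuration, \eqref{eq:kernel} becomes
\begin{equation}\label{eq:dim}
\dim\hspl^r_d(\Delta)=\dim\coker\partial+
\begin{cases}
\LBc(\Delta,d,r)-\binom{d+2}{2}&\text{if $\Delta$ is closed},\\
\LBo(\Delta,d,r)&\text{if $\Delta$ is open}.
\end{cases}
\end{equation}

From here until the end of Section~\ref{sec:proof} we assume that $d\ge2r+1$. Equivalently, $m\ge r+1$, or $d<2m$.

\begin{lemma}\label{lem:noform}
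For a configuration of a graph with all degrees at least three, $\bigcap_v\tI_v=0$.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ lie in the intersection. Choose a vertex $v$ whose multiplicity $j$ as a factor of $\phi$ is least. There are at least four vertices, so $j\le d/4<m$. Lemma~\ref{lem:layers} gives $3(m-j)\le d-j$. Thus $3m\le d+2j\le 3d/2$, which contradicts $d<2m$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $T$ be a triangulated sphere. A configuration of $T$ is rigid if and only if $\dim\coker\partial=\binom{d+2}{2}$. If $T$ has a rigid configuration over some field $K\supseteq\R$, then generic real configurations are rigid over every such field, and Theorem~\ref{thm:closed} holds for stars with link $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:noform}, the trivial families span a subspace of dimension $\binom{d+2}{2}$ in the dual of $\coker\partial$. This proves the first claim. The target of $\partial$ has the same dimension for all configurations, so rigidity says that the rank of $\partial$ attains a fixed upper bound. This rank is the rank of a matrix whose entries are real polynomials in the coordinates of the vertices. A minor that is nonzero at a point over $K$ is nonzero at generic real points. The last claim follows from \eqref{eq:dim}.
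\end{proof}

\section{Layouts: packings of homothetic triangles}\label{sec:layouts}

We write points of $\R^3$ as $p=(p(1),p(2),p(3))$, with standard basis $e_1,e_2,e_3$. Inequalities and maxima are taken coordinatewise. Let $\Pi$ be the plane of points with coordinate sum zero. If $\mu=-\sum_kp(k)$ is positive, then
\[
\triangle(p)=\{y\in\Pi: y\ge p\}
\]
is a triangle. Its \emph{corner $k$} is $p+\mu e_k$, and its \emph{side $k$} is the opposite side, where $y(k)=p(k)$. Several such triangles have a common point exactly when the maximum of their points $p$ has coordinate sum at most zero.

A \emph{frame} is a triple of these triangles that meet pairwise but have no common point. One example is given by the points $3e_k-(2,2,2)$. In a frame, no two of the three points attain all three coordinates of the maximum between them. Hence each point is the unique largest one in exactly one coordinate $k$, and we give it the number $k$.

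\begin{definition}\label{def:layout}
Let $T$ be a plane triangulation with outer vertices $o_1,o_2,o_3$, and call its other vertices \emph{inner}. A \emph{weak layout} of $T$ consists of a triangle $\triangle(p_v)$ for each vertex $v$, and of neighbors $a_1(w),a_2(w),a_3(w)$ of each inner vertex $w$, subject to the conditions below. We write $\mu_v=-\sum_kp_v(k)$ and $y_{w,k}=p_w+\mu_we_k$.
\begin{enumerate}
\item[(L1)] Each edge with an inner endpoint is $\{w,a_k(w)\}$ for exactly one pair $(w,k)$, and $a_k(w)$ is either inner or equal to $o_k$. We direct this edge away from $w$ and give it the \emph{color} $k$.
\item[(L2)] For each edge $w\to a$ of color $k$, the vector $\lambda=y_{w,k}-p_a$ satisfies
\[
0\le\lambda(k)<\min\{\lambda(l),\lambda(l'),\mu_w\}.
\]
\end{enumerate}
It is a \emph{layout} if, in addition, $\lambda(k)>0$ and $\lambda(l)\ne\lambda(l')$ for each such edge.
\end{definition}

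Thus in a layout, corner $k$ of the triangle of $w$ lies inside the triangle of $a_k(w)$, and is closer to side $k$ than to the other sides. By (L2), an edge $w\to a$ of color $k$ satisfies
\begin{equation}\label{eq:monotone}
p_a(k)>p_w(k),\qquad p_a(l)<p_w(l),\qquad p_a(l')<p_w(l').
\end{equation}
In particular, following edges of color $k$ from any inner vertex leads to $o_k$, as in a Schnyder wood~\cite{Schnyder}.

\begin{theorem}[Schramm~\cite{Schramm}; Gon\c{c}alves, L\'ev\^eque, and Pinlou~\cite{GLP12,GLP19}]\label{thm:packing}
Let $T$ be a plane triangulation without separating triangles, and let $\nabla=\{y\in\Pi:y\le c\}$, where $\sum_kc(k)>0$. There are triangles $\triangle(p_w)\subset\nabla$ with disjoint interiors, one for each inner vertex $w$, such that triangles of adjacent vertices meet, and $\triangle(p_w)$ meets the side $y(k)=c(k)$ of $\nabla$ whenever $w$ is adjacent to $o_k$.
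\end{theorem}

This version, with prescribed boundary, is the starting point of the proof of \cite[Proposition~4]{GLP19}. Schramm's convex packing theorem gives such a family, except that some triangles might be points. A maximal connected set of such vertices would sit at a single point, which lies on at most three proper triangles or sides of $\nabla$, and not on all three sides. The set would then be cut off from an outer vertex by at most three vertices, which is impossible without a separating triangle.

The next proof adapts the removal of triple points in \cite{GLP19}, keeping track of the inequalities (L2).

\begin{proposition}\label{prop:weak}
For every plane triangulation $T$, every numbered frame $(p_{o_1},p_{o_2},p_{o_3})$ extends to a weak layout of $T$.
\end{proposition}

\begin{proof}
We use induction on the number of inner vertices, which we may assume is positive. In Steps 1--3 we suppose that $T$ has no separating triangle.

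\smallskip\noindent\textbf{Step 1: contacts.}
Apply Theorem~\ref{thm:packing} with $c(k)=p_{o_k}(k)$. An inner triangle can meet $\triangle(p_{o_k})$ only at its own corner $k$. Such a point $y$ has $y(k)=c(k)$, $y(l)<c(l)$, and $y(l')<c(l')$, so it lies in no other outer triangle. Since the triangles of $o_k$ and $o_{l'}$ meet, we have $y(l)>-c(k)-c(l')\ge p_{o_k}(l)$, and likewise for $l'$. So $y$ is in the relative interior of side $k$ of $\triangle(p_{o_k})$.

Now let $y$ be any point of an inner triangle. Two triangles through $y$, belonging to $u$ and $v$, meet only at $y$, so $y=\max\{p_u,p_v\}$. Hence for some $k$ the point $y$ is corner $k$ of one of them and lies on side $k$ of the other. There are two possibilities. Either $y$ is a corner of every triangle through it, and these corners have distinct numbers; or $y$ lies in at most two triangles and is a corner of at most one. In both cases, the number of edges of $T$ whose two triangles meet at $y$ is at most the number of inner triangles with a corner at $y$.

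If $T$ has $n$ inner vertices, it has $3n$ edges with an inner endpoint, and there are $3n$ corners of inner triangles. So equality holds at every $y$. Therefore each corner $y_{w,k}$ is of one of two kinds.
\begin{itemize}
\item It lies in the relative interior of side $k$ of the triangle of a neighbor $a$. We put $a_k(w)=a$.
\item It is a \emph{triple point} $y_{u_1,1}=y_{u_2,2}=y_{u_3,3}$, where $u_1,u_2,u_3$ are pairwise adjacent inner vertices. We put $a_k(u_k)=u_{k+1}$, with indices modulo $3$.
\end{itemize}
Then (L1) holds, and $\lambda(k)=0$ on every edge of color $k$. All of (L2) holds, except that $\lambda(k+2)=0$ on the edges $u_k\to u_{k+1}$ at triple points.

\smallskip\noindent\textbf{Step 2: opening the triple points.}
On an edge $w\to a$ of color $k$, the vector $\lambda$ is linear in the points:
\[
\lambda(k)=-p_w(l)-p_w(l')-p_a(k),\qquad\lambda(l)=p_w(l)-p_a(l).
\]
We seek vectors $q_v$, zero at the outer vertices, at which $\lambda(k)\ge0$ on all edges and $\lambda(k+2)>\lambda(k)$ on the edges at triple points. Then $p+\epsilon q$ is a weak layout for small $\epsilon>0$.

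For a triple point $z$ with vertices $u_1,u_2,u_3$, define $q^z$ by
\[
q^z_{u_1}=(-1,-1,1),\qquad q^z_x=(-1,0,0)\ \text{ whenever }a_3(x)=u_1,
\]
and $q^z_v=0$ otherwise. The only positive entry is $q^z_{u_1}(3)$. It occurs in $\lambda(k)$ for the edges of colors $1$ and $2$ leaving $u_1$ and the edges of color $3$ entering $u_1$, and each time it is cancelled by an entry $-1$. So $\lambda(k)\ge0$ at $q^z$ on all edges. Since $q^z_{u_2}=0$ and $q^z_{u_3}=(-1,0,0)$, the three edges at $z$ have $\lambda(k)=0$ and $\lambda(k+2)=1$.

On the edges at another triple point $z'$, the quantity $\lambda(k+2)-\lambda(k)$ involves only entries $q_u(i)$ such that $z'$ lies on side $i$ of $\triangle(p_u)$. The nonzero entries of $q^z$ belong to the sides of $\triangle(p_{u_1})$ and to side $1$ of the triangles $\triangle(p_x)$. Call $y(2)-y(1)$ the \emph{height} of $y$. The unique lowest point of $\triangle(p_{u_1})$ is $z$. The unique lowest point of side $1$ of $\triangle(p_x)$ is $y_{x,3}$, which lies in $\triangle(p_{u_1})$. Hence $q^z$ does not affect $\lambda(k+2)-\lambda(k)$ at $z'$ unless $z'$ is strictly higher than $z$. We can therefore take $q=\sum_zC_zq^z$, choosing sufficiently large constants $C_z>0$ in order of increasing height.

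\smallskip\noindent\textbf{Step 3: the inner faces are frames.}
After the perturbation, the three triangles of an inner face still meet pairwise. If they had no common point before, they have none for small $\epsilon$. Otherwise they met at a triple point. Summing over its three edges, we now have
\[
3\bigl(p_{u_2}(1)+p_{u_3}(2)+p_{u_1}(3)\bigr)=\sum_k\bigl(\lambda(k+2)-\lambda(k)\bigr)>0,
\]
so again there is no common point. If the face contains $o_k$, then $o_k$ has the number $k$ in this frame, by \eqref{eq:monotone}.

\smallskip\noindent\textbf{Step 4: separating triangles.}
For general $T$, delete the vertices lying inside separating triangles, and apply Steps 1--3 to the triangulation that remains. The deleted vertices triangulate some of its inner faces. By Step 3 and induction, the layout extends into each of these faces. The last sentence of Step 3 ensures that (L1) is preserved.
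\end{proof}

\begin{corollary}\label{cor:layout}
Every plane triangulation has a layout with all $p_v\in\Z^3$ such that the linear forms
\begin{equation}\label{eq:config}
o_k=X_k,\qquad w=\sum_it^{-p_w(i)}X_i\quad(w\text{ inner})
\end{equation}
are a configuration over $\R(t)$.
\end{corollary}

\begin{proof}
Subtract $(\epsilon,\epsilon,\epsilon)$ from every point of a weak layout. This increases each $\lambda(k)$ and each $\mu_v$ by $3\epsilon$, and fixes $\lambda(l)$ and $\lambda(l')$. For small $\epsilon>0$ all inequalities in (L2) are now strict. The determinant of three of the forms \eqref{eq:config} is a signed sum of powers of $t$, whose exponents are distinct linear functions of the $p_w$. Move to a nearby rational point at which these functions take distinct values and $\lambda(l)\ne\lambda(l')$ on all edges. Then clear denominators.
\end{proof}

\section{Degeneration: leading terms at the corners}\label{sec:initial}

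From now on $K=\R(t)$, and $\cO\subset K$ is the ring of functions without a pole at $t=0$. Given $y\in\Pi\cap\Z^3$, we use the variables $\xi_i=t^{-y(i)}X_i$. A form $\psi$ is \emph{integral at $y$} if it lies in $\cO[\xi_1,\xi_2,\xi_3]$. In that case $[\psi]_y\in\R[\xi_1,\xi_2,\xi_3]$ denotes its reduction modulo $t$. For $\psi\ne0$, the \emph{initial form} $\ini_y\psi$ is the nonzero reduction of a suitable scalar multiple of $\psi$. It is defined up to a real factor.

\begin{definition}
A real form $F=\sum_j\xi_k^jF_j(\xi_l,\xi_{l'})$ of degree $d$ has \emph{type $k$} if $\alpha_k=\min\alpha$ for each of its monomials $\xi^\alpha$. Equivalently, the exponents of $\xi_l$ in $F_j$ lie in $[j,d-2j]$, so that $F_j=0$ for $j>d/3$. A form of type $k$ is \emph{negligible} if $F_j=0$ for $j>r/2$ and $(\xi_l+\xi_{l'})^{m-j}$ divides $F_j$ for $j\le r/2$.
\end{definition}

\subsection{The lattice of a triangle}\label{ss:lattice}
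Fix $p\in\Z^3$ with $\mu=-\sum_kp(k)>0$, and let $y_1,y_2,y_3$ be the corners of $\triangle(p)$. Put $Y_i=t^{-p(i)}X_i$ and $w=Y_1+Y_2+Y_3$. At $y_k$ we have $Y_k=t^\mu\xi_k$, $Y_l=\xi_l$, and $Y_{l'}=\xi_{l'}$. In particular $[w]_{y_k}=\xi_l+\xi_{l'}$.

Let $\Lambda$ be the $\cO$-module of forms of degree $d$ that are integral at all three corners. It is free with basis $t^{-\mu\min\alpha}Y^\alpha$. For $\psi\in\Lambda$, write $\psi\langle\alpha\rangle\in\R$ for the value at $t=0$ of the corresponding coordinate. At an integer point $y\in\triangle(p)$, the basis element is $\xi^\alpha$ times $t$ to the power $\sum_i(\alpha_i-\min\alpha)(y(i)-p(i))$. So every $\psi\in\Lambda$ is integral at $y$, and
\begin{align}
[\psi]_{y_k}&=\sum_{\alpha_k=\min\alpha}\psi\langle\alpha\rangle\,\xi^\alpha,\label{eq:corner}\\
[\psi]_y&=\psi\langle\alpha^0\rangle\,\xi^{\alpha^0}\qquad\text{if $y$ is in the interior of $\triangle(p)$}.\label{eq:interior}
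\end{align}
Here $\alpha^0=(d/3,d/3,d/3)$, and the right side of \eqref{eq:interior} is zero if $3\nmid d$.

Suppose that $b_1,b_2,b_3$ are linear forms with $\ini_{y_k}b_k=\xi_k$. This means that, after scaling,
\begin{equation}\label{eq:b}
b_k\in Y_k+t^{\mu+1}(\cO Y_l+\cO Y_{l'}).
\end{equation}

\begin{lemma}\label{lem:lift}
In this situation, let $N=\bigcap_k\tI_{wb_k}$. If $\psi\in\Lambda$ and $[\psi]_{y_k}$ is negligible for $k=1,2,3$, then $\psi\in N+t\Lambda$.
\end{lemma}

\begin{proof}
For $j\le r/2$ put $g_j=\sum_{\min\alpha=j}\psi\langle\alpha\rangle Y^{\alpha-(j,j,j)}$, a real form of degree $d-3j$ in the $Y_i$. By \eqref{eq:corner} and the hypothesis,
\[
g_j|_{Y_k=0}=(Y_l+Y_{l'})^{m-j}h_{j,k},
\]
where $h_{j,k}$ is a form of degree $r-2j$ in $Y_l,Y_{l'}$. For $i\ne k$ we have $h_{j,k}(e_i)=g_j(e_i)$. So the three forms $h_{j,k}$ agree on the coordinate axes, and there is a real form $h_j(Y)$ of degree $r-2j$ with $h_j|_{Y_k=0}=h_{j,k}$ for all $k$. Set
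\[
\eta=\sum_{j\le r/2}\bigl(t^{-\mu}b_1b_2b_3\bigr)^j\,w^{m-j}\,h_j(Y).
\]
Each summand is divisible by $b_k^jw^{m-j}$ for every $k$, so $\eta\in N$. By \eqref{eq:b}, the form $t^{-\mu}b_1b_2b_3$ is integral at each corner, with reduction $\xi_1\xi_2\xi_3$. Hence $\eta\in\Lambda$ and $[\eta]_{y_k}=[\psi]_{y_k}$ for all $k$. This says that $\psi-\eta\in t\Lambda$.
\end{proof}

\subsection{A corner against a side}
We need a classical fact, often attributed to Haj\'os.

\begin{lemma}\label{lem:sparse}
A real binary form that is divisible by $(\xi+\xi')^s$ and has at most $s$ terms is zero.
\end{lemma}

\begin{proof}
If $\sum_ic_iz^{n_i}$ vanishes to order $s$ at $z=-1$, then $\sum_i(-1)^{n_i}c_in_i^q=0$ for $0\le q<s$. This is a Vandermonde system.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:transverse}
Let $y\in\Pi\cap\Z^3$, and let $w,a$ be linear forms with $\ini_yw=\xi_l+\xi_{l'}$ and $\ini_ya=\xi_k$. Let $b_1,b_2,b_3$ be linear forms whose images $b_i'\in K[\xi_l,\xi_{l'}]$ modulo $a$ are pairwise independent. Assume that $\ini_y(b_1'b_2'b_3')$ is $\xi_l\xi_{l'}^2$ or $\xi_l^2\xi_{l'}$. If
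\[
\psi\in\tI_{wa}+\bigcap_i\tI_{ab_i}
\]
is integral at $y$ and $[\psi]_y$ has type $k$, then $[\psi]_y$ is negligible.
\end{lemma}

\begin{proof}
Let $w'$ be the image of $w$ modulo $a$, and let $B=b_1'b_2'b_3'$. After scaling, and exchanging $l$ and $l'$ if necessary, the forms $a$, $w'$, $B$ are integral with reductions $\xi_k$, $\bar w=\xi_l+\xi_{l'}$, and $\bar B=\xi_l\xi_{l'}^2$. Write $\psi=\sum_ja^j\psi_j$ with $\psi_j\in\cO[\xi_l,\xi_{l'}]$. Then $[\psi]_y=\sum_j\xi_k^jF_j$, where $F_j$ is the reduction of $\psi_j$.

Fix $j\le d/3$ and put $s=m-j\ge1$. By Lemma~\ref{lem:layers}, $\psi_j=(w')^sf+B^sg$ for binary forms $f,g$ over $K$, with $\deg g=r-2s$. We may take $f$ and $g$ integral. Indeed, suppose that $n>0$ is least such that $t^nf$ and $t^ng$ are integral. Their reductions form a syzygy of the coprime forms $\bar w^s$ and $\bar B^s$, which must be $h\cdot(\bar B^s,-\bar w^s)$ for a real form $h$. Subtracting $t^{-n}h\cdot(B^s,-(w')^s)$ from $(f,g)$ lowers $n$. Reducing modulo $t$, we find that
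\[
\bar w^s\ \text{ divides }\ F_j-\bar B^s\bar g .
\]
The form $F_j$ has at most $d-3j+1=s+r+1-2j$ terms.

Suppose first that $2s>r$, as is the case whenever $j\le r/2$. Then $\bar g=0$, so $\bar w^s$ divides $F_j$. If moreover $j>r/2$, then $F_j$ has at most $s$ terms, and it vanishes by Lemma~\ref{lem:sparse}.

Now suppose that $2s\le r$. The exponents of $\xi_l$ in $\bar B^s\bar g$ lie in $[s,r-s]$. So the number of terms of $F_j-\bar B^s\bar g$ is at most
\[
(s+r+1-2j)+(r-2s+1)=s+2(r+1-m)\le s .
\]
By Lemma~\ref{lem:sparse}, $F_j=\bar B^s\bar g$. But the exponents of $\xi_l$ in $F_j$ are at least $j=m-s>r-s$. Hence $F_j=0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:closed} and~\ref{thm:planar}: generic rigidity}\label{sec:proof}

We use the following fact twice. If $N$ is a subspace and $\Lambda$ is a finitely generated $\cO$-submodule of $\tR_d$, then $\bigcap_n(N+t^n\Lambda)=N$. This holds because the image of $\Lambda$ in $\tR_d/N$ is free of finite rank.

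\begin{proposition}\label{prop:main}
Let $T$ be a plane triangulation whose outer vertices have degree at least four. Then the configuration of Corollary~\ref{cor:layout} is rigid.
\end{proposition}

\begin{proof}
Let $(\phi_v)$ be a compatible family.

\smallskip\noindent\textbf{Step 1: normalization.}
For each exponent $\alpha$, choose an index $\kappa(\alpha)$ at which $\alpha$ is minimal. Let $\phi$ be the form whose coefficient of $X^\alpha$ is that of $\phi_{o_{\kappa(\alpha)}}$, and subtract $\phi$ from every $\phi_v$. The space $\tI_{o_ko_l}$ is spanned by the monomials with $\alpha_k+\alpha_l\ge m$. By compatibility, every monomial $X^\alpha$ of $\phi_{o_k}$ now satisfies
\begin{equation}\label{eq:outer}
\kappa(\alpha)\ne k\qquad\text{and}\qquad\alpha_k+\min\alpha\ge m .
\end{equation}
In particular, $\phi_{o_k}\in\tI_{o_ko_l}\cap\tI_{o_ko_{l'}}$.

For an inner vertex $w$, let $\Lambda_w$ be the lattice of $\triangle(p_w)$, and put $N_w=\bigcap_k\tI_{w\,a_k(w)}$. For an outer vertex, let $N_{o_k}$ be spanned by the monomials with $\alpha_k>d/3$. Let $\Lambda_{o_k}$ consist of the forms that involve only monomials satisfying \eqref{eq:outer} and $\alpha_k\le d/3$, and that are integral at $y_{w,k}$ for every inner neighbor $w$ of $o_k$. Then $\phi_v\in N_v+K\Lambda_v$ for all $v$.

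It suffices to show that $\phi_v\in N_v$ for all $v$. Indeed, each edge $w\to a$ then has $\phi_w\in\tI_{wa}$, hence also $\phi_a\in\tI_{wa}$, and the family is trivial. Suppose this fails. After multiplying the family by a power of $t$, we may write
\[
\phi_v\in\psi_v+N_v\quad\text{with }\psi_v\in\Lambda_v\text{ for all }v,\qquad\psi_v\notin N_v+t\Lambda_v\text{ for some }v.
\]

Consider an edge $w\to a$ of color $k$, and put $y=y_{w,k}$. We have $\ini_ya=\xi_k$. This is clear if $a=o_k$, and otherwise it follows from (L2), since $a=\sum_it^{\lambda(i)}\xi_i$. Both $\psi_w$ and $\psi_a$ are integral at $y$, and
\begin{equation}\label{eq:edge}
\psi_w-\psi_a\in\tI_{wa}+N_a .
\end{equation}
Write $F=[\psi_w]_y=\sum_j\xi_k^jF_j$ and $G=[\psi_a]_y=\sum_j\xi_k^jG_j$. The form $F$ has type $k$ by \eqref{eq:corner}. In Steps 2 and 3 we prove that
\begin{equation}\label{eq:claim}
\begin{aligned}
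&G_j=0\ \text{ and }\ (\xi_l+\xi_{l'})^{m-j}\mid F_j&&\text{for }j\le r/2,\\
&F_j=G_j&&\text{for }j>r/2 .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2: the case that $a$ is inner.}
Put $b_i=a_i(a)$ and $Y_i=t^{-p_a(i)}X_i$. As just noted, the initial form of $b_i$ at $y_{a,i}$ is $\xi_i$, so \eqref{eq:b} holds with $\mu=\mu_a$. Modulo $a$ we have $Y_k=-Y_l-Y_{l'}$. Therefore $b_l'$, $b_{l'}'$, and $b_k'$ are congruent to $Y_l$, $Y_{l'}$, and $-Y_l-Y_{l'}$ modulo $t^{\mu_a+1}(\cO Y_l+\cO Y_{l'})$. In particular they are pairwise independent.

At $y$ we have $Y_i=t^{\lambda(i)}\xi_i$, where $0<\lambda(i)<\mu_a$ and $\lambda(l)\ne\lambda(l')$. So the initial forms of $b_l'$ and $b_{l'}'$ are $\xi_l$ and $\xi_{l'}$, and that of $b_k'$ is one of these two. The point $y$ is interior to $\triangle(p_a)$, so $G=\psi_a\langle\alpha^0\rangle\xi^{\alpha^0}$ by \eqref{eq:interior}. Hence $F-G$ has type $k$, and it is negligible by \eqref{eq:edge} and Lemma~\ref{lem:transverse}. Since $d/3>r/2$, this gives \eqref{eq:claim}.

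\smallskip\noindent\textbf{Step 3: the case $a=o_k$.}
Since $o_k$ has degree at least four, it has an inner neighbor $u$ adjacent to $w$. By (L1), the edges of color $k$ leaving $u$ and $w$ both end at $o_k$, so the edge $uw$ has another color. Let $z=y_{w,k}-y_{u,k}$. By \eqref{eq:monotone}, we may name $l$ and $l'$ so that $z(l)>0>z(l')$.

Let $X^\alpha$ be a monomial of $\psi_{o_k}$ with $\alpha_l\ne\min\alpha$. Then $\kappa(\alpha)=l'$ and $\alpha\ne\alpha^0$, and we have $\alpha_{l'}\le\alpha_k\le d/3\le\alpha_l$. Therefore
\[
\alpha\cdot z=(\alpha_l-\alpha_k)z(l)+(\alpha_{l'}-\alpha_k)z(l')>0 .
\]
Since $\psi_{o_k}$ is integral at $y_{u,k}$, this monomial does not survive in $G$.

Fix $j\le d/3$ and put $s=m-j$. By the last paragraph and \eqref{eq:outer}, the exponents of $\xi_l$ in $G_j$ lie in $[s,j]$. By \eqref{eq:edge} and Lemma~\ref{lem:layers}, $(\xi_l+\xi_{l'})^s$ divides $F_j-G_j$. If $j\le r/2$, then $s>j$ and so $G_j=0$. If $j>r/2$, the exponents of $\xi_l$ in $F_j-G_j$ lie in $[\min\{s,j\},d-2j]$. This interval contains $r+1-j$ integers if $s\le j$, and $s+r+1-2j$ integers otherwise. Both numbers are at most $s$, so $F_j=G_j$ by Lemma~\ref{lem:sparse}. For $j>d/3$, both $F_j$ and $G_j$ vanish. This proves \eqref{eq:claim}.

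\smallskip\noindent\textbf{Step 4: conclusion.}
We claim that $\psi_w\langle\alpha\rangle=0$ whenever $w$ is inner and $\min\alpha>r/2$. Put $k=\kappa(\alpha)$ and $a=a_k(w)$. By \eqref{eq:corner} and \eqref{eq:claim}, $\psi_w\langle\alpha\rangle$ is the coefficient of $\xi^\alpha$ in $[\psi_a]_{y_{w,k}}$. This coefficient is zero if $a=o_k$, by \eqref{eq:outer}. It is also zero if $a$ is inner and $\alpha\ne\alpha^0$, by \eqref{eq:interior}. In the remaining case it equals $\psi_a\langle\alpha\rangle$, and we repeat the argument along the path of color $k$, which ends at $o_k$. This proves the claim.

Now \eqref{eq:claim} shows that, on every edge, $F$ is negligible and $G=0$. Lemma~\ref{lem:lift} gives $\psi_w\in N_w+t\Lambda_w$ for every inner $w$. The vanishing of $G$ on the edges entering $o_k$ gives $\psi_{o_k}\in t\Lambda_{o_k}$. This contradicts the choice made in Step 1.
\end{proof}

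\begin{proposition}\label{prop:stack}
Let $T$ be obtained from a triangulated sphere $T'$ by inserting a vertex $w$ of degree three in a face $o_1o_2o_3$. If $T'$ has a rigid configuration, then so does $T$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction}, $T'$ has a real configuration that is rigid over $K$. After a linear change of variables, $o_k=X_k$. Put $p=(-1,-2,-3)$ and $w=tX_1+t^2X_2+t^3X_3$. This gives a configuration of $T$. We use the notation of Section~\ref{ss:lattice}, and note that $y_k(l)\ne y_k(l')$ for each $k$.

Let $(\phi_v)$ be compatible on $T$. After subtracting a single form, we may assume that $\phi_v\in\tI_{uv}$ for all edges $uv$ of $T'$. It remains to show that $\phi_w\in\tI_w$. If not, we may rescale the family so that $\phi_w\in\psi+\tI_w$, where $\psi\in\Lambda$ and $\psi\notin\tI_w+t\Lambda$.

For each $k$, choose a neighbor $b$ of $o_k$ in $T'$ other than $o_l$ and $o_{l'}$. Then
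\[
\psi\in\tI_{wo_k}+\bigl(\tI_{o_ko_l}\cap\tI_{o_ko_{l'}}\cap\tI_{o_kb}\bigr).
\]
Modulo $X_k$, the form $b$ is a combination of $X_l$ and $X_{l'}$ with nonzero real coefficients, so its initial form at $y_k$ is $\xi_l$ or $\xi_{l'}$. By Lemma~\ref{lem:transverse}, $[\psi]_{y_k}$ is negligible. Lemma~\ref{lem:lift} now gives $\psi\in\tI_w+t\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Proposition~\ref{prop:reduction}, it suffices to find a rigid configuration of each triangulated sphere $T$. We use induction on the number of vertices.

If there are four vertices, $T$ is the link of the Alfeld split of a tetrahedron. For this star, Schenck's formula~\cite{Schenck} states that
\[
\dim\hspl^r_d(\Delta)-\binom{d+2}{2}=
\begin{cases}
3\binom{d-2r}{2}&\text{if $r$ is odd},\\[2pt]
\binom{d-2r+1}{2}+\binom{d-2r}{2}+\binom{d-2r-1}{2}&\text{if $r$ is even}.
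\end{cases}
\]
For $d\ge2r+1$ the second expression is $3\binom{d-2r}{2}+1$. Substituting $c_3=\lfloor r^2/4\rfloor-m(r-m)$ in \eqref{eq:count} gives the same values for $\LBc-\binom{d+2}{2}$. So the configuration is rigid, by \eqref{eq:dim} and Proposition~\ref{prop:reduction}.

Suppose there are more than four vertices. If one has degree three, delete it and apply induction and Proposition~\ref{prop:stack}. Otherwise take any face as the outer face and apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $L$ be the link of an open star. Draw the disk $L$ on a sphere, draw a complete graph $K_4$ in its complement, and add edges until a triangulated sphere $T$ results. No new edge meets an interior vertex of $L$. We have just shown that generic configurations of $T$ are rigid. Hence a generic configuration of $L$ extends to a rigid configuration of $T$.

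Let $(\phi_v)$ be a compatible family on $L$ that vanishes at the boundary vertices. Extending it by zero gives a compatible family on $T$, so there is a $\phi$ with $\phi_v-\phi\in\tI_v$ for all $v$. Lemma~\ref{lem:noform}, applied to the copy of $K_4$, shows that $\phi=0$. Thus $\coker\partial=0$ for $L$, and \eqref{eq:dim} gives the first statement.

Rescaling the vertices of $L$ does not change the spaces $\tJ(uv)_d$. So the conclusion also holds for generic vertices with last coordinate $1$, which is the planar statement.
\end{proof}

\section{Examples}\label{sec:examples}

We now allow $d\le2r$ and prove Theorem~\ref{thm:sharp}. For odd $h=n-1$, each positive term of $\delta_n$ is the average of $h$ consecutive integers, and these blocks of integers are disjoint. Summing the blocks gives
\begin{equation}\label{eq:delta}
\delta_4\le\frac13\binom r2,\qquad\delta_6\le\frac15\binom{r-1}{2}.
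\end{equation}

\subsection{The octahedron}
Let $d=2r$, so that $m=r$. By \eqref{eq:count} and \eqref{eq:delta},
\[
\LBc(\Delta,2r,r)-\binom{2r+2}{2}=1-r^2+6\delta_4\le1-r .
\]
For $r\ge2$, the polynomials alone therefore exceed the formula. This proves Theorem~\ref{thm:sharp}(1).

\subsection{Refinement can lower the bound}
A \emph{Morgan--Scott split} replaces a triangle by seven triangles. It inserts a smaller triangle and joins each new vertex to two of the old ones, as in an octahedron with one face removed. The new vertices have degree four, and the degrees of the old ones increase by two. We apply this operation to a triangle of a planar triangulation, or to a cone of a vertex star.

A refinement cannot decrease the dimension of the spline space. Moreover, a small perturbation of the refined complex still refines the correspondingly perturbed original complex. So the examples below may be taken to be generic.

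Let $(r,d)=(2,4)$. Then $c_3=1$ and $c_n=0$ for $n\ge4$. By \eqref{eq:count}, $\LBc$ is $12$ plus the number of vertices of degree three. Let the link of $\Delta_0$ be a tetrahedron with a vertex inserted in each face. Then $\LBc(\Delta_0,4,2)=16$ and $D_\gamma=3$, so $\dim\hspl^2_4(\Delta_0)\ge16$ by \eqref{eq:DV}. One Morgan--Scott split yields a star $\Delta$ whose link has eleven vertices, only three of them of degree three. Hence
\[
\dim\hspl^2_4(\Delta)\ge16>15=\binom62=\LBc(\Delta,4,2).
\]

In the plane, the Clough--Tocher split of a triangle has $\dim\spl^2_4\ge16$. Morgan--Scott splits of two of its three triangles lower Schumaker's bound to $15$, and leave boundary vertices of degrees $5,5,7$. This proves parts (2) and (3) for $(r,d)=(2,4)$.

\subsection{Higher smoothness}
Let $r=6q+i$ with $q\ge1$ and $0\le i\le5$. Let $d=2r-q$, so that $m(r-m)=q(r-q)$ and $d>\lfloor(3r+1)/2\rfloor$. We have
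\begin{gather*}
3q(r-q)\le\tfrac{5}{12}r^2<2\lfloor r^2/4\rfloor=2\delta_3,\\
10q(r-q)-(r-1)(r-2)=14q^2+(18-2i)q-(i-1)(i-2)>0 .
\end{gather*}
By \eqref{eq:delta}, the second inequality gives $c_6<0$.

Start with a closed star whose link has $N$ vertices, or with a triangulated triangle having $N$ interior vertices. Insert a vertex of degree three in every triangle, and call the result $\Delta_0$. It has $3N+O(1)$ vertices, of which $2N+O(1)$ have degree three. Since every $\delta_n$ is nonnegative,
\[
\sum_vc_{n_v}\ge\bigl(2\delta_3-3q(r-q)\bigr)N-O(1).
\]
By \eqref{eq:count} and \eqref{eq:dim}, the dimension of the spline space on $\Delta_0$ exceeds $\binom{d+2}{2}$ for large $N$. Fix such an $N$. In the planar case, the boundary vertices have degree at least five.

Now make a Morgan--Scott split, and keep splitting the central triangle of the previous split. From the second split on, each one has the net effect of adding three vertices of degree six. So each one changes \eqref{eq:count} by $3c_6<0$. Eventually the formula is negative, while the dimension still exceeds $\binom{d+2}{2}$. This completes the proof of Theorem~\ref{thm:sharp}.

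\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:closed} determines $\dim\hspl^r_d(\Delta)$ on generic closed stars for $d\ge2r+1$, and \cite[Theorem~1.3]{DV} does so for $d\le D_\gamma$. We have not determined the generic dimension for $D_\gamma<d\le2r$. The examples of Section~\ref{sec:examples} show that a formula for that range must account for splines inherited from coarser complexes, which the bound \eqref{eq:DV} does not detect.

\begin{question}
Is there a combinatorial formula for $\dim\hspl^r_d(\Delta)$ on generic closed stars when $D_\gamma<d\le2r$?
\end{question}

The threshold $2r+1$ is optimal in Theorem~\ref{thm:closed} for every $r\ge2$. For equality in \eqref{eq:DV}, and for Theorem~\ref{thm:planar}, we have shown that it is optimal only when $r=2$. For $r\ge6$, the true thresholds for these two statements are greater than $2r-\lfloor r/6\rfloor$ and at most $2r+1$.

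\begin{question}
For large $r$, what is the least $d_0$ such that Schumaker's lower bound is attained on every generic planar triangulation in all degrees $d\ge d_0$?
\end{question}

\end{document}
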